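\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Ha}{\mathcal{H}}

\begin{document}

\title[The structure theorem on p.c.f. fractals]{A Short Proof of the Structure Theorem for Distributions on P.C.F. Fractals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Rogers and Strichartz that every distribution on a
fractafold based on a post-critically finite fractal is a locally finite sum of powers of the
Laplacian applied to measures, or to continuous functions. The proof combines the resistance
estimate with Riesz representation, and needs no Green's operators, bump functions or partitions of
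smooth functions. We also treat products, and show that for a single fractal the continuous
functions may be chosen to have locally finite supports.
\end{abstract}

\maketitle

\section{Introduction}

One reason distributions are a natural setting for differential equations is that, locally, they
are nothing more than derivatives of continuous functions. Rogers and Strichartz~\cite{RS} built a
theory of distributions on post-critically finite (p.c.f.) fractals, and their main structure
theorem \cite[Theorem~5.9]{RS} establishes the same fact there, with powers of the Laplacian
$\Delta$ in the role of derivatives. The theory has since been used to study pseudo-differential
operators and hypoellipticity~\cite{IRS}, but we know of no other proof of the structure theorem.

The Euclidean proof localizes with a partition of unity. This is not available on fractals, where
multiplication destroys smoothness~\cite{BST}. The argument in~\cite{RS} starts instead from the
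bump functions and Borel theorem of Rogers, Strichartz and Teplyaev~\cite{RST}. These show that test
functions are dense in the continuous functions, which allows the Green's operator of a finite union
of cells to be corrected so that it preserves test functions. The adjoint of the corrected operator
lowers the order of a distribution one step at a time, until a measure and then a continuous
function are reached. An induction over an exhaustion by compact sets completes the proof.

We keep this final induction and dispense with everything before it. There is no need to solve
$\Delta\phi=\psi$ in test functions; it is enough to bound $\phi$ in terms of $\Delta\phi$, and the
resistance estimate does so in one line (Lemma~\ref{estimate}). A distribution is then locally a
bounded functional of $\Delta^m\phi$. If we represent this functional using the energy inner
product, the same estimate shows that the representing vector yields a continuous function with
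compact support (Lemma~\ref{local}). The structure theorem (Theorem~\ref{structure}) follows. The
functional analysis involved is classical: viewing a distribution as a functional of one high
derivative is the device used for Schwartz's local structure theorem (see
\cite[Theorem~6.26]{Rudin}), and our use of the energy is the one behind the Euclidean identity
$H^{-1}=\Delta H^1_0$.

The proof is complete at the end of Section~\ref{structuresection}. The last two sections are
independent supplements. Section~\ref{productsection} applies the method to products, and
Section~\ref{supportsection} obtains a stronger form of local finiteness than the construction
in~\cite{RS} provides. No result of \cite{RS} or \cite{RST} is assumed anywhere in the paper.

\section{Setting}\label{settingsection}

Our hypotheses are those of~\cite{RS}. Background on p.c.f.\ fractals is in Kigami's
book~\cite{Kigami}, and on fractafolds in~\cite{Sfractafold}. Functions are real-valued, measures
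may be signed, and $C$ is a constant that may change from line to line. Complex distributions are
handled by separating real and imaginary parts.

\subsection*{P.C.F. Fractals}
Let $X$ be a connected p.c.f.\ self-similar set with boundary $V_0$, a self-similar probability
measure, and the Dirichlet form $E_X$ of a regular harmonic structure. We write $E_X(u)$ for
$E_X(u,u)$. Functions of finite energy are continuous, and $X$ has finite diameter in the resistance
metric \cite[Sections~2.3 and~3.3]{Kigami}. The latter statement is the resistance estimate
\begin{equation}\label{resistanceX}
    |u(x)-u(y)|\leq C E_X(u)^{1/2},\qquad x,y\in X.
\end{equation}
When $X$ is an interval this is the Cauchy--Schwarz inequality for $\int_x^y u'$.

\subsection*{Fractafolds}
Let $\Omega$ be a connected fractafold without boundary that has a restricted cellular construction.
Thus $\Omega$ is the union of a finite or countable, locally finite family of copies of $X$, which
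we call \emph{cells}, glued together at boundary points. Its measure $\mu$ and energy $E$ are the
sums, with positive weights, of those on the cells. Let $\F$ be the space of continuous functions on
$\Omega$ having compact support and finite energy. A compact set $K$ lies in a connected finite
union of cells, so adding~\eqref{resistanceX} along a chain of these cells gives
\begin{equation}\label{resistance}
    |u(x)-u(y)|\leq C(K) E(u)^{1/2},\qquad x,y\in K,\quad u\in\F.
\end{equation}

\subsection*{The Laplacian}
For $u\in\F$ and a continuous function $g$, the equation $\Delta u=g$ means that
\begin{equation}\label{laplacian}
    E(u,v)=-\int gv\,d\mu\qquad\text{for all }v\in\F.
\end{equation}
Equivalently, $\Delta u=g$ on each cell and the normal derivatives sum to zero at each gluing point.
Taking $v$ supported away from the support of $u$ shows that $\Delta$ does not enlarge supports.

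\section{Test Functions and Distributions}

\begin{definition}
The space $\D(\Omega)$ of \emph{test functions} consists of those $\phi\in\F$ for which
$\Delta^k\phi$ exists and is continuous for every $k$. For compact $K$, the subspace $\D(K)$ of test
functions supported in $K$ is topologized by the norms
\[
    |\phi|_m=\max_{0\leq k\leq m}\|\Delta^k\phi\|_\infty.
\]
\end{definition}

\begin{definition}
A \emph{distribution} is a linear functional $T$ on $\D(\Omega)$ that is continuous on each $\D(K)$.
In other words, for each compact $K$ there are $m$ and $M$ with
\begin{equation}\label{order}
    |T\phi|\leq M|\phi|_m,\qquad \phi\in\D(K).
\end{equation}
A sum $\sum T_j$ of distributions is \emph{locally finite} if, for each compact $K$, all but
finitely many of the $T_j$ vanish on $\D(K)$.
\end{definition}

A Radon measure $\nu$ acts as the distribution $\phi\mapsto\int\phi\,d\nu$, and a continuous
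function $f$ acts as the measure $f\,d\mu$. The Laplacian of a distribution is given by
$(\Delta T)\phi=T(\Delta\phi)$.

Constants must be excluded from our estimate for test functions. We therefore put $\D_0(K)=\D(K)$ if
$K\neq\Omega$, and let $\D_0(K)$ be the test functions with integral zero if $K=\Omega$. In both
cases $\Delta$ maps $\D_0(K)$ into itself; in the second, take $v=1$ in~\eqref{laplacian}.

\begin{lemma}\label{estimate}
For each compact $K$ there is $C$ such that every $\phi\in\D_0(K)$ satisfies
\[
    \|\phi\|_\infty\leq C E(\phi)^{1/2}
    \qquad\text{and}\qquad
    \|\phi\|_\infty\leq C\|\Delta\phi\|_1.
\]
In particular $|\phi|_m\leq C(K,m)\|\Delta^m\phi\|_\infty$ for every $m$.
\end{lemma}

\begin{proof}
If $K\neq\Omega$, fix $y\notin K$ and apply~\eqref{resistance} on $K\cup\{y\}$. If $K=\Omega$, apply
it with $y$ a zero of $\phi$, which exists because $\Omega$ is connected and $\int\phi\,d\mu=0$.
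Either way,
\[
    \|\phi\|_\infty^2\leq CE(\phi)=-C\int\phi\,\Delta\phi\,d\mu
    \leq C\|\phi\|_\infty\|\Delta\phi\|_1,
\]
which proves both inequalities. Since $\|\Delta\phi\|_1\leq\mu(K)\|\Delta\phi\|_\infty$, the last
assertion follows by iteration.
\end{proof}

\section{Structure Theory}\label{structuresection}

We first represent a distribution on one compact set. The measure and the continuous function come
from the same functional, estimated in two different norms.

\begin{lemma}\label{local}
If $T$ satisfies~\eqref{order}, then there are a Radon measure $\nu$ and a continuous function $f$
on $\Omega$, both supported in $K$, such that $T=\Delta^m\nu=\Delta^{m+1}f$ on $\D_0(K)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{estimate}, for $\phi\in\D_0(K)$ we have
\[
    |T\phi|\leq C\|\Delta^m\phi\|_\infty\leq CE(\Delta^m\phi)^{1/2}.
\]
Hence $\Lambda(\Delta^m\phi)=T\phi$ is a well-defined linear functional on the subspace
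$W=\Delta^m\D_0(K)$ of $\D_0(K)$, and it is bounded for both the supremum norm and the norm
$E^{1/2}$.

By the first bound and the Hahn--Banach theorem, $\Lambda$ extends to a bounded functional on
$C(K)$. This is integration against a Radon measure $\nu$ on $K$, so
$T\phi=\int\Delta^m\phi\,d\nu$.

By the second bound and the Riesz theorem in the Hilbert space completion of $(W,E)$, there is an
$E$-Cauchy sequence $\psi_i\in W$ such that $\Lambda\psi=-\lim_i E(\psi_i,\psi)$ for all
$\psi\in W$. Lemma~\ref{estimate} shows that the $\psi_i$ converge uniformly on $\Omega$. Their
limit $f$ is continuous and supported in $K$, and by~\eqref{laplacian}
\[
    T\phi=-\lim_i E(\psi_i,\Delta^m\phi)
    =\lim_i\int\psi_i\,\Delta^{m+1}\phi\,d\mu
    =\int f\,\Delta^{m+1}\phi\,d\mu.\qedhere
\]
\end{proof}

To pass to all of $\Omega$ we subtract these local representations one after another, as
in~\cite{RS}.

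\begin{theorem}[Rogers and Strichartz]\label{structure}
Let $T$ be a distribution on $\Omega$. If $\Omega$ is not compact, then there are integers
$m_j\geq0$, compactly supported Radon measures $\nu_j$ and compactly supported continuous functions
$f_j$ such that
\[
    T=\sum_j\Delta^{m_j}\nu_j=\sum_j\Delta^{m_j+1}f_j,
\]
and both sums are locally finite. If $\Omega$ is compact, then $T=c\mu+\Delta^m\nu=c+\Delta^{m+1}f$
for a constant $c$, an integer $m\geq1$, a Radon measure $\nu$ and a continuous function $f$.
\end{theorem}

\begin{proof}
If $\Omega$ is not compact, take compact sets $K_1\subset K_2\subset\dotsb$ whose interiors cover
$\Omega$. Using Lemma~\ref{local}, choose $T_j=\Delta^{m_j+1}f_j$ recursively so that
\[
    T_j=T-\sum_{i<j}T_i\qquad\text{on }\D(K_j).
\]
Then $T-\sum_{i\leq j}T_i$ vanishes on $\D(K_j)$, and therefore so does $T_{j+1}$. Every compact set
lies in some $K_j$, so $\sum T_j$ is locally finite and equal to $T$. The same recursion works with
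terms $\Delta^{m_j}\nu_j$. Since~\eqref{order} persists when $m$ is increased, we may run the two
recursions with a common $m_j$ at each step.

If $\Omega$ is compact, apply Lemma~\ref{local} with $K=\Omega$ and $m\geq1$, and set
$c=T1/\mu(\Omega)$. The asserted identities hold on $\D_0(\Omega)$ and on the constants, and these
together span $\D(\Omega)$.
\end{proof}

\begin{remark}
The constant term is also present in the proof in~\cite{RS}. It cannot be omitted, because
$(\Delta S)1=0$ for every distribution $S$.
\end{remark}

\begin{remark}\label{opensets}
The recursion applies equally to a distribution on any open set $U\subsetneq\Omega$, by taking the
$K_j$ to exhaust $U$. Note also that the cells were used only to obtain~\eqref{resistance}. In
particular the proof does not require that they be glued at boundary points, a restriction made
in~\cite{RS} for the sake of the Green's operator.
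\end{remark}

\section{Distributions on products}\label{productsection}

Section~7 of~\cite{RS} carries the structure theorem over to products by first proving a Borel
theorem and a partitioning theorem for them. For our method it is enough to find a substitute for
Lemma~\ref{estimate}. As in~\cite{RS}, we write out the case of two factors.

In this section $\Omega$ is a connected fractafold without boundary whose cells are copies of
$X'\times X''$, for instance a product $\Omega'\times\Omega''$ of fractafolds as in
Section~\ref{settingsection}. The cells form a locally finite family and are glued, compatibly with
the product structure, along faces $\{q'\}\times X''$ and $X'\times\{q''\}$, where $q'$ and $q''$
are boundary points. Any two cells are joined by a finite chain in which consecutive cells share a
face.

The Laplacians $\Delta'$ and $\Delta''$ in the two variables commute on smooth
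functions~\cite{Sproduct}. Test functions and distributions are now defined using
\[
    |\phi|_m=\max_{j+k\leq m}\|(\Delta')^j(\Delta'')^k\phi\|_\infty,
\]
and $\D_0(K)$ is defined as before. Let $E'$ be the energy in the first variable, integrated over
the second and summed over the cells, and define $E''$ symmetrically. Applying~\eqref{laplacian} in
one variable at a time gives, for test functions,
\begin{equation}\label{productgreen}
    E'(\phi,\psi)=-\int\psi\,\Delta'\phi\,d\mu,\qquad
    E''(\phi,\psi)=-\int\psi\,\Delta''\phi\,d\mu.
\end{equation}
Put $E=E'+E''$ and $\Delta=\Delta'+\Delta''$. We allow two choices of an operator $P$:
\begin{enumerate}
\item[(a)] $P=\Delta$, with no further assumption on $\Omega$;
\item[(b)] $P=\Delta'\Delta''$, when $\Omega=\Omega'\times\Omega''$ and neither factor is compact.
\end{enumerate}
The second is the operator inverted in~\cite{RS}. Compact factors are excluded in this case because
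$\Delta'\Delta''$ annihilates functions of a single variable.

\begin{lemma}\label{productestimate}
For compact $K$ and $\phi\in\D_0(K)$ we have $|\phi|_m\leq C(K,m)\|P^{m+3}\phi\|_2$.
\end{lemma}

\begin{proof}
On a single fractal $X$, write a smooth function as $u=h+v$, with $h$ harmonic and $v=0$ on $V_0$.
The computation in Lemma~\ref{estimate} gives $\|v\|_\infty\leq C\|\Delta u\|_2$. The harmonic
functions form a finite dimensional space, so $\|h\|_\infty\leq C\|h\|_2$. It follows that
$\|u\|_\infty\leq C(\|u\|_2+\|\Delta u\|_2)$. Using this in each variable on the cells that meet $K$
yields
\begin{equation}\label{sobolev}
    |\phi|_m\leq C\max_{j+k\leq m+2}\|(\Delta')^j(\Delta'')^k\phi\|_2.
\end{equation}
In case (b), Lemma~\ref{estimate} applied in each variable shows that
$\|\phi\|_2\leq C\|\Delta'\phi\|_2$ and $\|\phi\|_2\leq C\|\Delta''\phi\|_2$. Iterating these
in~\eqref{sobolev} gives the result.

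In case (a) we need a Poincar\'e inequality. For $x,y$ in one cell, \eqref{resistanceX} gives
\begin{align*}
    |\phi(x',x'')-\phi(y',x'')|^2&\leq CE_{X'}\bigl(\phi(\cdot,x'')\bigr),\\
    |\phi(y',x'')-\phi(y',y'')|^2&\leq CE_{X''}\bigl(\phi(y',\cdot)\bigr).
\end{align*}
Integrating, we find that on this cell $\phi$ is within $CE(\phi)^{1/2}$ of its mean in $L^2$ norm,
and that this mean is within $CE(\phi)^{1/2}$ of the mean over any face. Let $L\supset K$ be a
finite union of cells that is connected through faces, with $\mu(L\setminus K)>0$ if $K\neq\Omega$.
Comparing means along chains gives a constant $a$ with $\|\phi-a\|_{L^2(L)}\leq CE(\phi)^{1/2}$. Now
$\phi$ has integral zero over $L\setminus K$, or over $L$ if $K=\Omega$, so
$|a|\leq CE(\phi)^{1/2}$. This proves the first of the inequalities
\begin{equation}\label{poincare}
    \|\phi\|_2\leq CE(\phi)^{1/2},\qquad E(\phi)^{1/2}\leq C\|\Delta\phi\|_2,
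\end{equation}
and the second follows from it because $E(\phi)\leq\|\phi\|_2\|\Delta\phi\|_2$.

Finally, \eqref{productgreen} and commutativity give
\[
    E(\Delta'\phi,\Delta''\phi)=E''(\Delta'\phi)+E'(\Delta''\phi)\geq0,
\]
so that $E(\Delta'\phi)+E(\Delta''\phi)\leq E(\Delta\phi)$. By iteration
$E\bigl((\Delta')^j(\Delta'')^k\phi\bigr)\leq E(\Delta^{j+k}\phi)$. Together with repeated use
of~\eqref{poincare}, this bounds the right side of~\eqref{sobolev} by $C\|\Delta^{m+3}\phi\|_2$.
\end{proof}

\begin{theorem}
If $\Omega$ is not compact, then every distribution on $\Omega$ is a locally finite sum
$\sum P^{n_j}f_j$, where $n_j\geq1$ and the $f_j$ are compactly supported continuous functions. If
$\Omega$ is compact, then every distribution has the form $c+\Delta^nf$ with $c$ constant and $f$
continuous.
\end{theorem}

\begin{proof}
Suppose $T$ satisfies~\eqref{order}, let $n=m+3$, and give $\D_0(K)$ the inner product
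$\int P^n\phi\,P^n\psi\,d\mu$. By Lemma~\ref{productestimate} its norm dominates both $|T\phi|$ and
$\|\phi\|_\infty$. As in Lemma~\ref{local}, we obtain $\psi_i\in\D_0(K)$ converging uniformly to a
continuous $f$ supported in $K$, with
\[
    T\phi=\lim_i\int P^n\psi_i\,P^n\phi\,d\mu
    =\lim_i\int\psi_i\,P^{2n}\phi\,d\mu=\int f\,P^{2n}\phi\,d\mu
\]
for $\phi\in\D_0(K)$. The proof of Theorem~\ref{structure} now applies.
\end{proof}

The version with measures follows by taking $d\nu_j=f_j\,d\mu$, and proper open subsets of $\Omega$
are treated as in Remark~\ref{opensets}.

\section{Locally finite supports}\label{supportsection}

In Theorem~\ref{structure}, as in the construction of~\cite{RS}, it is the terms of the sum that are
locally finite. The distribution $\Delta^{m_j+1}f_j$ vanishes on $\D(K_{j-1})$, but the function
$f_j$ need not vanish on $K_{j-1}$. In the Euclidean theorem the supports of the functions
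themselves are locally finite \cite[Theorem~6.28]{Rudin}, and we now show how to arrange this too.
The idea is that $f_j$ agrees on $K_{j-1}$ with a test function, which can be subtracted.

We return to the setting of Section~\ref{settingsection}, with $\Omega$ not compact. Let $K$ be a
finite union of cells, and let $\F_K$ consist of the functions in $\F$ supported in $K$.
By~\eqref{resistance} and closedness of the energy, $\F_K$ is a Hilbert space under $E$, and its
norm dominates the supremum norm. Thus $\F=\F_K\oplus\Ha_K$, where $\Ha_K$ is the $E$-orthogonal
complement of $\F_K$. If $h\in\Ha_K$ vanishes on the finite set $\partial K$, then $h\chi_K\in\F_K$
and $E(h\chi_K)=E(h,h\chi_K)=0$, so $h=0$ on $K$. The restrictions of $\Ha_K$ to $K$ therefore form
a finite dimensional space. For a finite measure $\nu$, or a continuous function, define
$G\nu\in\F_K$ by
\[
    E(G\nu,v)=\int v\,d\nu\qquad\text{for all }v\in\F_K.
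\]

Let $B_0$ be the space of continuous functions supported in $K$, and set
$B_{m+1}=\{u\in\F_K:\Delta u\in B_m\}$. We give $B_m$ the norm $|\cdot|_m$, and note that
$\bigcap_m B_m=\D(K)$. The subspace
\[
    N=\Bigl\{g\in B_0:\int gh\,d\mu=0\text{ for all }h\in\Ha_K\Bigr\}
\]
is closed and of finite codimension in $B_0$. Testing~\eqref{laplacian} separately on $\F_K$ and on
$\Ha_K$ shows that
\begin{equation}\label{isomorphism}
    \Delta:B_{m+1}\to B_m\cap N\quad\text{is an isomorphism with inverse }-G.
\end{equation}
In particular each $B_m$ is complete, and $\Delta\D(K)=\D(K)\cap N$.

The following density statement is derived in~\cite{RS} from the bump functions of~\cite{RST}. We
prove it by a Mittag-Leffler argument, of the kind known for powers of symmetric operators with
finite deficiency indices (compare~\cite{Schmudgen}).

\begin{lemma}\label{density}
$\D(K)$ is dense in $B_0$. Consequently a continuous function that annihilates $\D(K)$ vanishes on
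$K$.
\end{lemma}

\begin{proof}
Suppose a finite measure $\nu$ on the interior of $K$ annihilates $B_1$. For $g\in N$,
\[
    \int g\,G\nu\,d\mu=E(Gg,G\nu)=\int Gg\,d\nu=0.
\]
As $N$ is defined by finitely many linear conditions, $G\nu$ agrees on $K$ with some $h\in\Ha_K$.
Then $E(G\nu)=E(G\nu,h)=0$, so $\nu$ annihilates $\F_K$. But $\F_K$ is dense in $B_0$ by piecewise
harmonic interpolation, so $\nu=0$. Hence $B_1$ is dense in $B_0$.

Suppose that $B_{m+1}$ is dense in $B_m$. Then it contains a finite dimensional complement of
$B_m\cap N$, and projecting along this complement shows that $B_{m+1}\cap N$ is dense in
$B_m\cap N$. By~\eqref{isomorphism}, $B_{m+2}$ is dense in $B_{m+1}$. Given $u_0\in B_0$ and
$\epsilon>0$, we may therefore choose $u_{m+1}\in B_{m+1}$ with $|u_{m+1}-u_m|_m<2^{-m}\epsilon$ for
all $m\geq0$. For each $k$ the sequence $(u_m)_{m\geq k}$ converges in $B_k$, so its limit lies in
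$\D(K)$, and is within $2\epsilon$ of $u_0$.
\end{proof}

\begin{lemma}\label{regularity}
Let $S$ be a distribution. If $\Delta S$ agrees on $\D(K)$ with a test function $w\in\D(\Omega)$,
then $S$ agrees on $\D(K)$ with a test function $u\in\D(\Omega)$.
\end{lemma}

\begin{proof}
For $\phi\in\D(K)$ we have $\int Gw\,\Delta\phi\,d\mu=-\int w\phi\,d\mu=-S(\Delta\phi)$. Thus $S+Gw$
vanishes on $\D(K)\cap N$, and so agrees on $\D(K)$ with some $h\in\Ha_K$. It remains to make
$v=h-Gw\in\F$ smooth without changing it on $K$.

Choose a finite union $A$ of cells, none contained in $K$, such that $K\cup A$ is a neighborhood of
$K$ containing the supports of $v$ and $w$. The functional
\[
    \ell(\eta)=E(v,\eta)+\int w\eta\,d\mu,\qquad\eta\in\F,
\]
vanishes on $\F_K$. If $\eta=0$ on $A$, then $\eta\chi_K\in\F_K$ and
$\ell(\eta)=\ell(\eta\chi_K)=0$, so $\ell(\eta)$ depends only on $\eta|_A$. The restrictions of
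$\Ha_A$ to $A$ form a finite dimensional space, and by Lemma~\ref{density} none but zero annihilates
$\D(A)$. Hence there is $g\in\D(A)$ for which $\ell(\eta)+\int g\eta\,d\mu$ vanishes on $\Ha_A$. By
the Riesz theorem there is $v_1\in\F_A$ with
\[
    \ell(\eta)+\int g\eta\,d\mu=E(v_1,\eta)
\]
for $\eta\in\F_A$. Both sides vanish on $\Ha_A$, so this holds for all $\eta\in\F$. It says that
$u=v-v_1$ has $\Delta u=w+g$. Therefore $u$ is a test function, and $u=v$ on $K$.
\end{proof}

\begin{theorem}
Every distribution on $\Omega$ is a sum $\sum\Delta^{n_j}g_j$, where $n_j\geq0$, the $g_j$ are
compactly supported continuous functions, and each compact set meets the supports of only finitely
many $g_j$.
\end{theorem}

\begin{proof}
In the proof of Theorem~\ref{structure}, take the $K_j$ to be finite unions of cells. Fix $j\geq2$
and put $n=m_j+1$, so that $\Delta^nf_j$ vanishes on $\D(K_{j-1})$. Applying Lemma~\ref{regularity}
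to $\Delta^{n-1}f_j,\dotsc,\Delta f_j,f_j$ in turn gives a test function $u_j$ that agrees with
$f_j$ on $\D(K_{j-1})$. The compactly supported continuous functions $f_j-u_j$ and $\Delta^nu_j$
both annihilate $\D(K_{j-1})$, so they vanish on $K_{j-1}$ by Lemma~\ref{density}. Replacing each
term $\Delta^nf_j$ by the two terms $\Delta^n(f_j-u_j)$ and $\Delta^0(\Delta^nu_j)$ gives the
required sum.
\end{proof}

\end{document}
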